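\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{pf}{\begin{trivlist}\item[\hskip\labelsep{\bfseries Proof}]}{\hfill$\blacksquare$\end{trivlist}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\mB}{\mathbf B}
\newcommand{\mD}{\mathbf D}
\newcommand{\mU}{\mathbf U}
\newcommand{\mX}{\mathbf X}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\pdeg}{pdeg}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

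\begin{document}

\title{Subspaces of Signals on Graphs:\\ The Exact Uncertainty Region}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The uncertainty principle of Tsitsvero, Barbarossa and Di Lorenzo describes the fractions of energy that one graph signal can place on a vertex set and on a frequency set. We solve the same problem for a $k$-dimensional space of signals, whose concentration in each domain is a list of $k$ angles. For every $k$, every pair of sets and every unitary graph Fourier transform, the admissible angles form a convex polytope, and we give its inequalities. If the transform is real, real signals fill the same polytope, except when $k$ and both set sizes equal half the number of vertices. When the three sizes add up to at most the number of vertices, the angles obey exactly the laws of singular values under matrix addition. These results determine the possible angles among three complex subspaces, a problem raised by Neretin and Klyachko. They also show that Neretin's conjectured description for $d$-dimensional subspaces holds precisely when the ambient dimension is at least $3d$. Finally, we apply them to the sampling of approximately band-limited signals.
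\end{abstract}

\section{Introduction}

\IEEEPARstart{D}{ata} on a network are seldom described by a single waveform. A localized dictionary, a multichannel recording and a low-dimensional prior for sampling all lead to a \emph{subspace} of graph signals. One would like this subspace to be concentrated both on a set of vertices and on a set of frequencies, and it is natural to ask which compromises are possible.

For a single signal the answer is known. Following Landau and Pollak \cite{LP}, Tsitsvero, Barbarossa and Di Lorenzo \cite{TBD} found the exact admissible region, which is also the numerical range of two projectors studied by Lenard \cite{Lenard}. The principle was later extended to general filters \cite{Erb}, to vertex-time signals \cite{Zhao} and to fractional transforms \cite{ZL}. These uncertainty regions still concern one signal at a time. For subspaces, as far as we know, only necessary conditions were available in general. We first recall them and then describe our results.

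\subsection{Notation and Background}

Consider a graph with $N$ vertices and a unitary graph Fourier matrix $\mU$. Fix a vertex set $\cS$ and a frequency set $\cF$, of sizes $s$ and $f$, with $0<s,f<N$. Let
\[
\mD=\diag(\mathbf 1_{\cS}),\qquad \mB=\mU\diag(\mathbf 1_{\cF})\mU^*
\]
be the associated projectors, with ranges $\cD$ and $\cB$. We write $\overline\mD=I-\mD$ and $\overline\mB=I-\mB$. The singular values $\sigma(M)=(\sigma_1(M),\sigma_2(M),\dots)$ of a matrix, and all lists of angles, are in nonincreasing order. The symbol $\K$ stands for $\R$ or $\C$.

\subsubsection{Uncertainty principle for one signal}
For a unit vector $x$, put $\cos a=\|\mD x\|$ and $\cos b=\|\mB x\|$. By \cite[Theorem III.1]{TBD}, a pair $(a,b)\in[0,\pi/2]^2$ occurs if and only if
\begin{equation}\label{eq:one}
\begin{aligned}
a+b&\ge\cos^{-1}\sigma_1(\mB\mD),\\
\pi/2-a+b&\ge\cos^{-1}\sigma_1(\mB\overline\mD),\\
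\pi/2+a-b&\ge\cos^{-1}\sigma_1(\overline\mB\mD),\\
\pi-a-b&\ge\cos^{-1}\sigma_1(\overline\mB\,\overline\mD).
\end{aligned}
\end{equation}
In the angle coordinates, the region is therefore a polygon.

\subsubsection{Angles among three subspaces}
Replacing $x$ by a subspace leads to the triangle inequalities for principal angles. For subspaces of equal dimension, Neretin \cite{Neretin} proved inequalities of Lidskii type and conjectured that the complete list consists of the Horn--Klyachko inequalities. Further necessary conditions, derived from inequalities for singular values, appear in \cite{QZL,ZQ}. Klyachko \cite[Sec.~5.2]{Klyachko} listed the problem as unresolved and observed that inhomogeneous inequalities should also occur.

The linearized problem, on the singular values of a sum, was solved by O'Shea and Sjamaar \cite{OS}; see also \cite{Paradan}. The analogous problem for Lagrangian subspaces was solved by Falbel and Wentworth \cite{FW}, and Schaffhauser \cite{Schaff} proved a related convexity theorem. Recently, Pawlowski \cite{Paw} determined when a product of two double cosets fills $SU(N)$. His result covers subspaces of dimension $N/2$ and tells when the third list of angles is unrestricted.

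\subsubsection{Products of unitary matrices}
Let $I=\{i_1<\dots<i_r\}\subset\{1,\dots,N\}$. Given a complete flag $F$ in $\C^N$, let $\Omega_I(F)$ be the set of $r$-dimensional subspaces $L$ with $\dim(L\cap F_{i_j})\ge j$ for all $j$. Put $P=\{0,1,\infty\}$. The number $\langle I_0,I_1,I_\infty\rangle_q$ counts the holomorphic maps of degree $q$ from the Riemann sphere to the Grassmannian that send each $p\in P$ into $\Omega_{I_p}(F^p)$, for general flags $F^p$. It is zero, by convention, if there are infinitely many. These are the quantum Littlewood--Richardson coefficients, which can be computed combinatorially \cite{BCF}.

\begin{theorem}[Agnihotri--Woodward \cite{AW}, Belkale \cite{Belkale}]\label{thm:AW}
For $p\in P$, let $\lambda^p_1\ge\dots\ge\lambda^p_N\ge\lambda^p_1-1$, and suppose that $\sum_{p,j}\lambda^p_j=0$. There are unitary matrices $A_p$ with eigenvalues $\exp(2\pi\mathrm i\lambda^p_j)$ and $A_0A_1A_\infty=I$ if and only if
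\begin{equation}\label{eq:main}
\sum_{p\in P}\ \sum_{j\in I_p}\lambda^p_j\le q
\quad\text{whenever}\quad\langle I_0,I_1,I_\infty\rangle_q\ne0 .
\end{equation}
\end{theorem}

The theorem is usually stated for $SU(N)$. Subtracting from each $\lambda^p$ its mean reduces the form above to that case.

\subsection{Contributions}

\subsubsection{Uncertainty principle}
Theorem \ref{thm:main} gives the exact admissible region for subspaces of any dimension $k$, with no further condition on $\cS$, $\cF$ or $\mU$. For $k=1$ it is \eqref{eq:one}. Necessity follows at once from Theorem \ref{thm:AW}; the new part is sufficiency.

\subsubsection{Real signals}
The same theorem shows that real signals attain the entire region unless $k=s=f=N/2$, and that this exception cannot be removed. For $k=1$ this is a consequence of Brickman's theorem \cite{Brickman}.

\subsubsection{Linear form and sampling}
Theorem \ref{thm:linear} shows that all the inhomogeneous inequalities are redundant when $k+s+f\le N$. This settles Neretin's conjecture and gives closed formulas for two signals and for the sampling error.

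The proofs use parabolic bundles, as in \cite{AW,Belkale}. The idea of describing a symmetric space by a slice of a larger polytope comes from \cite{OS}. Our treatment of real signals is a counterpart, for curves of arbitrary degree, of results of Belkale and Kumar \cite{BK} and Sottile \cite{Sottile} on general isotropic flags. A comparison of symmetric and exterior squares also plays a role in \cite{BK}.

Section \ref{sec:loc} defines the localization of a subspace. Section \ref{sec:up} states the uncertainty principle, and Section \ref{sec:samp} applies it to sampling. The longer proofs are in the Appendices.

\section{Localization properties}\label{sec:loc}

Let $\cX\subset\C^N$ have dimension $k$, with $0<k<N$, and let the columns of $\mX$ be an orthonormal basis of $\cX$. Define two lists $a,b\in[0,\pi/2]^k$ by
\[
\cos a_j=\sigma_{k+1-j}(\mD\mX),\qquad \cos b_j=\sigma_{k+1-j}(\mB\mX).
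\]
They do not depend on the basis. The numbers $\cos^2a_j$ are the stationary values, on $\cX$, of the fraction of energy carried by $\cS$. The numbers $\cos^2b_j$ play the same role for $\cF$. We denote by $\Gamma_k$ the set of all pairs $(a,b)$ obtained in this way.

Some angles may be forced to equal $0$ or $\pi/2$ by the dimensions. For subspaces of dimensions $d\le d'$, we call the largest $\min(d,N-d')$ principal angles \emph{free}. The other principal angles vanish. For a subspace $X$, let $R_X$ be the reflection equal to $I$ on $X$ and to $-I$ on $X^\perp$. The following facts are classical.

\begin{lemma}\label{lem:jordan}
The dimensions $d\le d'$ and the free angles $\varphi_j$ determine a pair $X,Y\subset\K^N$ up to an isometry of $\K^N$. The spectrum of $R_XR_Y$ consists of the numbers $\exp(\pm2\mathrm i\varphi_j)$, of $|d+d'-N|$ copies of $1$, and of $d'-d$ copies of $-1$. In particular, this spectrum and the dimensions determine the free angles.
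\end{lemma}
\begin{pf}
By the CS decomposition \cite{Bhatia}, $\K^N$ is an orthogonal sum of three kinds of pieces. The first are planes, in which $X$ and $Y$ contribute two lines at angle $\varphi_j$. The second is a subspace of $X^\perp\cap Y$ of dimension $d'-d$. The third has dimension $|d+d'-N|$ and lies in $X\cap Y$ or in $X^\perp\cap Y^\perp$. The assertions can be read from this decomposition.
\end{pf}

Label $\cX,\cB,\cD$ as $X_1,X_2,X_3$, so that their dimensions satisfy $d_1\le d_2\le d_3$. Attach the pairs $(X_1,X_2)$, $(X_2,X_3)$, $(X_1,X_3)$ to $p=0,1,\infty$, respectively. An \emph{angle datum} is a triple $\varphi=(\varphi^0,\varphi^1,\varphi^\infty)$ of nonincreasing lists in $[0,\pi/2]$, with one entry for each free angle of these pairs. By Lemma \ref{lem:jordan}, $\Gamma_k$ is obtained from the attainable data by fixing the list that belongs to $\cB$ and $\cD$.

If $p$ is attached to $(X_i,X_j)$, let $\lambda^p\in\R^N$ be the nonincreasing list formed by
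\begin{itemize}
\item the \emph{angle entries} $\pm\varphi^p_l/\pi$;
\item $|d_i+d_j-N|$ zeros;
\item $d_j-d_i$ copies of $1/2$ if $p=0,1$, and of $-1/2$ if $p=\infty$.
\end{itemize}
The angle entries have fixed positions, immediately before and after the zeros. The $3N$ entries add up to zero.

\section{Uncertainty principle}\label{sec:up}

\begin{theorem}\label{thm:main}
For any dimensions $0<d_1\le d_2\le d_3<N$ and any angle datum $\varphi$, the following are equivalent.
\begin{enumerate}
\item[(i)] Three subspaces of $\C^N$ of these dimensions have the angles $\varphi$.
\item[(ii)] Three unitary matrices with eigenvalues $\exp(2\pi\mathrm i\lambda^p_j)$, $p\in P$, have product $I$.
\item[(iii)] Inequality \eqref{eq:main} holds for all sets $I_0,I_1,I_\infty$ that have a common size $r\le d_1$ and contain only positions of angle entries.
\end{enumerate}
Unless $d_1=d_2=d_3=N/2$, they are also equivalent to:
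\begin{enumerate}
\item[(iv)] Three subspaces of $\R^N$ of these dimensions have the angles $\varphi$.
\end{enumerate}
Consequently, $\Gamma_k$ is the convex polytope defined by (iii). If $\mU$ is real, every point of $\Gamma_k$ is attained by real signals, unless $k=s=f=N/2$.
\end{theorem}
\begin{pf}
See Appendices \ref{app:complex} and \ref{app:real}.
\end{pf}

Let $\theta_1\ge\theta_2\ge\cdots$ be the free angles between $\cB$ and $\cD$. Each inequality in (iii) bounds by $\pi q$ a signed sum of $r\le k$ angles from each of the lists $a$, $b$ and $\theta$.

As a check, take $k=1$ and $f\le s\le N-f$. The coefficient $\langle\{i\},\{j\},\{l\}\rangle_q$ is nonzero exactly when $i+j+l=2N+1-qN$. Hence (iii) consists of $a+b\ge\theta_f$ and $a-b\le\theta_1$, together with $b-a\le\theta_1$ if $s=f$, and $a+b+\theta_f\le\pi$ if $s+f=N$. These are the nontrivial inequalities in \eqref{eq:one}.

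The exception for real signals occurs for every $N=2d$. Fix $0<\beta<\pi/4$, and suppose that all the angles of two subspaces with $\K^d\oplus0$ equal $\beta$. Up to an isometry, they are the graphs of $(\tan\beta)I$ and $(\tan\beta)O$, with $O$ unitary. The cosines of their mutual angles are $|\cos^2\beta+\zeta\sin^2\beta|$, where $\zeta$ runs over the eigenvalues of $O$. Over $\C$, any $d$ distinct angles in $(0,2\beta)$ occur. Over $\R$, the angles in this interval come in equal pairs.

In applications, the three dimensions are often small compared with $N$. The principle then takes a simpler form.

\begin{theorem}\label{thm:linear}
Let $k\le f\le s$ and $k+f+s\le N$. Two nonincreasing lists $a,b\in[0,\pi/2]^k$ form a point of $\Gamma_k$ if and only if there are $2k\times k$ matrices $Y,Z$ such that
\begin{equation}\label{eq:linear}
\begin{gathered}
\sigma(Y+Z)=a,\\
b_j\ge\sigma_j(Y)\ge b_{j+s-f},\qquad \theta_j\ge\sigma_j(Z)\ge\theta_{j+f-k}
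\end{gathered}
\end{equation}
for $1\le j\le k$, where $b_j=0$ for $j>k$. Real and complex matrices $Y,Z$ give the same condition.
\end{theorem}
\begin{pf}
See Appendix \ref{app:linear}.
\end{pf}

The region thus depends only on the $k$ largest singular values of $\mB\mD$ and of $\mB\overline\mD$. Other ranges of $s$ and $f$ follow by exchanging the two domains or by taking complements of the sets.

For $k=f=s=d$ and $N\ge3d$, the theorem says that three lists in $[0,\pi/2]^d$ are the angles among three real or complex $d$-dimensional subspaces exactly when they are the singular values of matrices $Y$, $Z$ and $Y+Z$. By \cite{OS}, this means that they satisfy Horn's inequalities for the Hermitian dilations of these matrices, as Neretin conjectured. For $2d\le N<3d$ that description fails. The datum with all angles equal to $\pi/2$ satisfies \eqref{eq:linear}, but three mutually orthogonal subspaces do not fit in $\C^N$.

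For two signals we can eliminate the auxiliary matrices.

\begin{corollary}\label{cor:two}
Let $f\ge2$, $s\ge f+2$ and $N\ge s+f+2$. For $j=1,2$, let $\delta_j$ be the distance from $a_j$ to the interval $[\theta_{f-2+j},\theta_j]$. Nonincreasing lists $a,b\in[0,\pi/2]^2$ form a point of $\Gamma_2$ if and only if
\begin{gather*}
\max(\delta_1,\delta_2)\le b_1,\qquad \delta_1+\delta_2\le b_1+b_2,\\
a_2\le\theta_1+b_2,\qquad \theta_f\le a_1+b_2 .
\end{gather*}
\end{corollary}
\begin{pf}
Necessity follows from \eqref{eq:linear} and the inequalities of Mirsky and Weyl \cite{Bhatia}. Conversely, let $c_j$ be the point of the $j$-th interval nearest to $a_j$. Then $c_1\ge c_2$ and $\max(a_2-c_1,c_2-a_1)\le b_2$. It suffices to find $2\times2$ matrices $M,Z$ with $\sigma(M)=a$, $\sigma(Z)=c$ and $\sigma(M-Z)\le b$ entrywise.

A real $2\times2$ matrix is $u$ times a rotation plus $v$ times a reflection, with $u,v\ge0$, and its singular values are $u+v$ and $|u-v|$. Choose $M$ and $Z$ with nonnegative determinants. The parameters $u,v$ of $M-Z$ can then be varied independently over $[u_-,u_+]$ and $[v_-,v_+]$, where
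\[
2u_\pm=|a_1+a_2\pm(c_1+c_2)|,\quad 2v_\pm=|a_1-a_2\pm(c_1-c_2)|.
\]
At $(u_-,v_-)$ the singular values are $\delta_1$ and $\delta_2$, in some order. Increase the smaller parameter towards the larger one. The sum of the singular values stays constant, while the second decreases to $\max(0,a_2-c_1,c_2-a_1)\le b_2$. We stop as soon as it is at most $b_2$. The first is then at most $b_1$.
\end{pf}

Among these conditions is $a_1-a_2\le b_1+b_2+\theta_1-\theta_f$. It involves $\sigma_1(\mB\mD)$ and $\sigma_1(\mB\overline\mD)$ together, whereas each inequality in \eqref{eq:one} involves a single operator.

\section{Sampling}\label{sec:samp}

Suppose that a signal is known to lie in $\cX$ and is observed on $\cS$. Recovery is possible for every such signal if and only if $a_1<\pi/2$. With white noise of unit variance, the least squares estimate has mean square error
\[
\mathrm{MSE}=\tr(\mX^*\mD\mX)^{-1}=\sum_{j=1}^k\sec^2a_j .
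\]
The band-limited model of \cite{TBD} is the case $k=f$, $b=0$. For a general list $b$, which measures the spectral leakage of the model, Theorem \ref{thm:main} gives all the possible spectra of $\mX^*\mD\mX$. The MSE is convex in $a$, so its minimization under convex constraints on $b$ is a convex program over $\Gamma_k$. In the following case its range has a closed form, with endpoints of the Lidskii type considered in \cite{Neretin,QZL}.

\begin{theorem}
Let $k\le f$, $s\ge f+k$ and $N\ge k+f+s$, and fix $b$. Every model with leakage $b$ can be recovered from $\cS$ if and only if $b_1+\theta_1<\pi/2$. In that case, the MSE of these models takes exactly the values between
\[
\sum_{j=1}^k\sec^2\bigl((\theta_{f-k+j}-b_j)_+\bigr)
\quad\text{and}\quad
\sum_{j=1}^k\sec^2(\theta_j+b_j).
\]
\end{theorem}
\begin{pf}
Apply the inequalities of Mirsky and Ky Fan \cite{Bhatia} to \eqref{eq:linear}. They show that $a$ weakly majorizes the list $(\theta_{f-k+j}-b_j)_+$ and is weakly majorized by the list $\theta_j+b_j$. Since $\sec^2$ is convex and increasing, both bounds follow.

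Now take $Y$ and $Z$ diagonal. With $Z_{jj}=\theta_j$ and $Y_{jj}=\min(b_j,\pi/2-\theta_j)$, we obtain $a_j=\min(\theta_j+b_j,\pi/2)$. This proves the recovery criterion and attains the upper bound. The lower bound is attained by $Z_{jj}=\theta_{f-k+j}$ and $Y_{jj}=-\min(b_j,Z_{jj})$. Intermediate values occur because $\Gamma_k$ is convex.
\end{pf}

\section{Conclusion}

We have determined the joint vertex and frequency localization of subspaces of complex graph signals in every dimension. The same answer holds for real signals, with a single exception. Two questions remain. We have not described the smaller real region in the case $k=s=f=N/2$, and we do not claim that the list of inequalities in Theorem \ref{thm:main} is minimal.

\appendices

\section{Parabolic bundles}\label{app:bundles}

We recall standard material from \cite{MS,Simpson}. Let $t=z$, $z-1$ or $1/z$ be the local coordinate at $p\in P$. A \emph{parabolic bundle} $E$ is a holomorphic vector bundle on the Riemann sphere, with a flag in each fiber $E_p$ and a real weight for each step of the flag. Smaller subspaces carry larger weights, and the weights at one point differ by less than one. Weights are counted with multiplicity.

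Declare the vectors of a local frame adapted to the flag to be orthogonal, with lengths $|t|^{\lambda_j}$ given by their weights. This defines a metric outside $P$, up to bounded factors. We identify parabolic bundles with the same class of metrics, which allows weights to be shifted by integers. Subbundles, quotients, duals and tensor products inherit such a class. Morphisms are the bounded holomorphic maps. The \emph{parabolic degree} $\pdeg E$ is $\deg E$ plus the sum of all the weights.

The symbols $H^i(E)$ and $\chi(E)$ refer to the sheaf of bounded holomorphic sections. This is the underlying bundle when the weights are taken in $[0,1)$, and passing to it preserves exact sequences. If $\{\cdot\}$ denotes the fractional part, the Riemann--Roch formula reads
\begin{equation}\label{eq:RR}
\chi(E)=\pdeg E+\rank E-\sum_\lambda\{\lambda\},
\end{equation}
where $\lambda$ runs over the weights at all three points. Call a holomorphic one-form $u\,dt$ outside $P$ \emph{small} if $|u|=o(|t|^{-1})$ at each $p$. By Serre duality, $H^1(E)^*$ is the space of small $E^*$-valued forms.

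Let $W$ have rank $r$, parabolic degree $\delta$ and weights $\lambda$. Formula \eqref{eq:RR} gives
\begin{equation}\label{eq:Delta}
\begin{aligned}
\Delta(W)&:=\chi(\wedge^2W^*)-\chi(\Sym^2W^*)\\
&\phantom{:}=2\delta-r+\sum_\lambda\{-2\lambda\}.
\end{aligned}
\end{equation}
For $|\lambda|<1/2$ we have $\{-2\lambda\}=\{-\lambda\}-\lambda$. Hence, if all the weights lie in this range,
\begin{equation}\label{eq:Delta2}
\Delta(W)=\deg W-\chi(W^*).
\end{equation}

The \emph{slope} is $\pdeg/\rank$. A bundle is \emph{semistable} if no subbundle has larger slope, and \emph{stable} if all proper subbundles have smaller slope. It is \emph{polystable} if it is a direct sum of stable bundles of equal slope. We use the following facts.
\begin{enumerate}
\item There is no nonzero morphism from a semistable bundle to a semistable bundle of smaller slope. Semistable bundles of parabolic degree zero form an abelian category of finite length.
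\item If $\pdeg E=0$ and $E$ is not semistable, it has a unique largest subbundle $W$ of maximal slope, the \emph{destabilizing subbundle}. It is semistable, $\pdeg W>0$, and $H^0(\Hom(W,E/W))=0$.
\item A polystable bundle of parabolic degree zero has a flat Hermitian metric in its class, whose monodromy around $p$ has eigenvalues $\exp(-2\pi\mathrm i\lambda_j)$. This is the Mehta--Seshadri theorem \cite{MS}; see \cite{Simpson,Biquard} for arbitrary genus and real weights.
\end{enumerate}
A bounded holomorphic section $u$ of a flat unitary bundle is parallel. Indeed, $|u|^2$ is bounded and subharmonic, hence constant, and its Laplacian is a positive multiple of $|\nabla u|^2$.

\section{Proof of Theorem \ref{thm:main} for complex signals}\label{app:complex}

Write $R_i=R_{X_i}$. Since $(R_1R_2)(R_2R_3)(R_3R_1)=I$, Lemma \ref{lem:jordan} gives (i)$\Rightarrow$(ii). Theorem \ref{thm:AW} gives (ii)$\Rightarrow$(iii). It remains to prove (iii)$\Rightarrow$(i).

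Call a datum \emph{regular} if each of its lists consists of distinct numbers in $(0,\pi/2)$. A general triple of subspaces has a regular datum, so regular data are dense in the polytope (iii). The attainable data, over either field, form a compact set. We may therefore assume that $\varphi$ is regular.

We shall build a parabolic bundle with weights $\lambda^p$. If it is semistable, it produces the three subspaces. If it is not, it produces a violated inequality. The lemmas are stated for both fields, for use in Appendix \ref{app:real}.

\subsection{From bundles to subspaces}

Let $E^\dagger$ be the bundle whose fiber at $z$ consists of the antilinear functionals on $E_{\bar z}$. Its parabolic degree and weights are opposite to those of $E$. A \emph{pairing} on $E$ is an isomorphism $h:E\to E^\dagger$ of parabolic bundles, written $h_z(u,v)$ for $u\in E_{\bar z}$ and $v\in E_z$, such that $h_{\bar z}(v,u)=\overline{h_z(u,v)}$. On each of the arcs $(-\infty,0)$, $(0,1)$, $(1,\infty)$ it is a Hermitian form of constant signature.

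For a subbundle $W$, let $W^\perp$ be the kernel of $E\to W^\dagger$. We call $W$ \emph{isotropic} if $W\subset W^\perp$. A \emph{real structure} is a bounded antilinear involution $c:E_z\to E_{\bar z}$ that preserves holomorphic sections and satisfies $h(cu,cv)=\overline{h(u,v)}$.

\begin{lemma}\label{lem:sym}
Let $E$ be semistable, with weights $\lambda^p$ and with a pairing whose positive indices on the three arcs are $d_1,d_2,d_3$. Then (i) holds. If $E$ also has a real structure, then (iv) holds.
\end{lemma}
\begin{pf}
The pairing forces $\pdeg E=0$. We first make $E$ polystable. Choose a maximal isotropic subbundle $W$ of parabolic degree zero. In the real case, take it maximal among the $c$-invariant ones. Then $E'=W^\perp/W$ is semistable and inherits a pairing.

Let $L$ be the socle of $E'$, that is, the sum of its stable subbundles of parabolic degree zero. It is $c$-invariant in the real case. Maximality of $W$ gives $L\cap L^\perp=0$, so $E'=L\oplus L^\perp$. The second summand has zero socle and therefore vanishes. Thus $E'$ is polystable.

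Let $W'$ be the direct sum of the quotients of the socle filtration of $W$. Replace $E$ by $E'\oplus W'\oplus W'^\dagger$, pairing the last two summands with each other. This preserves the weights modulo one, the signatures and the existence of a real structure.

Now $E$ has a flat metric $(\cdot,\cdot)$, antilinear in the first variable. Both $h$ and $c$ are bounded holomorphic sections of flat unitary bundles, so they are parallel. In the real case we average the metric to make $c$ an isometry. Define $T_z:E_z\to E_{\bar z}$ by $h_z(u,v)=(u,T_zv)$. Then $T$ is parallel and $T_{\bar z}=T_z^*$. Its unitary polar factor $R$ is therefore parallel and satisfies $R_{\bar z}=R_z^{-1}$. On the $i$-th arc, $R$ is a reflection whose fixed space has dimension $d_i$.

Trivialize $E$ by parallel transport on the closed upper half-plane minus $P$. On the three arcs, $R$ becomes three constant reflections $R_1,R_2,R_3$. Since $R$ is parallel, transport from arc $i$ to arc $j$ through the lower half-plane equals $R_jR_i$. These products are thus the monodromies around the points of $P$, up to inversion. By Lemma \ref{lem:jordan}, the fixed spaces of the $R_i$ have the angles $\varphi$.

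In the real case, $c$ commutes with $T$, and hence with $R$. So $Rc$ is a parallel antiunitary involution of each fiber, and it commutes with $R_1,R_2,R_3$. Its fixed space is a copy of $\R^N$ in which all three subspaces are defined.
\end{pf}

\subsection{A model bundle}

Write $\C^N=V_0\oplus V_1\oplus V_\infty$, with summands of dimensions $d_2-d_1$, $d_3-d_2$ and $N-d_3+d_1$. On the trivial bundle, put $h_z(u,v)=u^*M(z)v$, where
\[
M(z)=zI\oplus(z-1)I\oplus J,\qquad J=I_{d_1}\oplus(-I_{N-d_3}).
\]
The positive indices on the three arcs are $d_1,d_2,d_3$.

Equip $Q_0=V_1\oplus V_\infty$, $Q_1=V_0\oplus V_\infty$ and $Q_\infty=V_\infty$ with the Hermitian forms $M(0)$, $M(1)$ and $J$. Their signatures are $(d_1,N-d_2)$, $(d_2,N-d_3)$ and $(d_1,N-d_3)$. Hence the maximal dimension $m$ of an isotropic subspace of $Q_p$ equals the length of $\varphi^p$. Choose isotropic subspaces $L_j\subset Q_p$ of dimension $j$, forming a flag
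\[
L_1\subset\dots\subset L_m\subset L_m^\perp\subset\dots\subset L_1^\perp\subset Q_p .
\]
Give its steps the weights $\varphi^p_1/\pi,\dots,\varphi^p_m/\pi,\,0,\,-\varphi^p_m/\pi,\dots,-\varphi^p_1/\pi$. For $p=0,1$, pull the flag back to $\C^N$ along $V_p$, and give $V_p$ the weight $1/2$. For $p=\infty$, append the step $\C^N/V_\infty$ with weight $-1/2$. This defines a parabolic bundle $E$ with weights $\lambda^p$. When $\K=\R$ we choose real flags.

To see that $h$ is a pairing, take an adapted basis of $Q_p$ in which two vectors are orthogonal unless their weights are opposite. Complete it by a basis of the remaining block, and rescale each vector by $|t|^{-\lambda_j}$. On $Q_p$, the matrix of $h$ is a constant invertible matrix plus terms $O(|t|^{1-\lambda_i-\lambda_j})=o(1)$. On the remaining block it is $(t/|t|)^{\pm1}(I+o(1))$. Thus $h$ and its inverse are bounded. When $\K=\R$, complex conjugation is a real structure.

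\begin{lemma}\label{lem:iso}
An isotropic subbundle $W\subset E$ has rank at most $d_1$, and none of its weights is $0$ or $\pm1/2$.
\end{lemma}
\begin{pf}
The signature on the first arc bounds the rank. Let $t\to0$ through positive values. The rescaled matrix of $h$ converges, and its limit is definite on each step of weight $0$ or $\pm1/2$. If $W$ had such a weight $\lambda$, it would have a local section $w$ with $|t|^{-\lambda}w$ converging, in the rescaled basis, to a nonzero vector of that step. Then $h(w,w)\ne0$ for small $t>0$, a contradiction.
\end{pf}

\subsection{General flags}

If $\K=\C$, let $\cA$ be the sheaf of bounded sections of $\End E$. If $\K=\R$, the bilinear form $u^TM(z)v$ identifies $E$ with $E^*$. In that case, let $\cA$ be the sheaf of bounded endomorphisms that are skew for this form.

By an \emph{object} we mean a subbundle $W$. When $\K=\R$, we also allow pairs $(W,\Phi)$, where the bilinear form vanishes on $W$ and $\Phi$ is a small $\Sym^2W$-valued form. The \emph{type} of an object consists of the rank, degree and weights of $W$. Let $\cN$ be the sheaf of its first-order deformations of constant type, described as follows.

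For a subbundle $W$, let $O_p$ be the set of subspaces of $E_p$ with the same weights as $W_p$. It is an orbit of the stabilizer of the flag. The sheaf $\cN$ consists of the holomorphic sections of the ordinary bundle $\Hom(W,E/W)$ whose values at each $p$ are tangent to $O_p$. In adapted frames, one sees that these are exactly the bounded sections.

For a pair $(W,\Phi)$, a section of $\cN$ is a pair $(Y,\Psi)$ with two properties. First, $Y$ is a bounded section of $\Hom(W,E/W)$ whose image in $W^*\otimes W^*$ is skew. Second, $\Psi$ is a small $\Sym^2E$-valued form such that $\Psi-(\tilde Y\otimes1+1\otimes\tilde Y)\Phi$ takes values in $\Sym^2W$, where $\tilde Y:W\to E$ lifts $Y$.

In both cases, the infinitesimal action of endomorphisms defines a map $\cA\to\cN$.

\begin{lemma}\label{lem:general}
Fix the flag at $\infty$. For almost all choices over $\K$ of the isotropic flags at $0$ and $1$, the map $H^1(\cA)\to H^1(\cN)$ is zero for every object.
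\end{lemma}
\begin{pf}
Let $G_p$ be the isometry group of $Q_p$ over $\K$. We move the two flags by $g\in G=G_0\times G_1$. For each of the countably many types, the pairs consisting of $g$ and an object form a semialgebraic set, and so a finite union of manifolds. By Sard's theorem, almost every $g$ is a regular value of the projections of all these manifolds to $G$.

Fix such a $g$, an object, and an element $\xi=(\xi_0,\xi_1)$ of the Lie algebra of $G$. The object extends to a smooth family of constant type for the flags moved by $\exp(\tau\xi)$. Let $M_p(z)$ be the block of $M(z)$ on $Q_p$, and put
\[
\tilde\xi_p(z)=M_p(z)^{-1}M_p(p)\,\xi_p ,
\]
extended by zero on $V_p$. This matrix is holomorphic near $p$, equals $\xi_p$ at $p$, and is skew when $\K=\R$.

Near $p$, the map $\exp(-\tau\tilde\xi_p)$ carries our family to one of constant type for the unmoved flag. Hence the derivative $n$ of the family is a section of $\cN$ outside $\{0,1\}$, and $n$ minus the image of $\tilde\xi_p$ extends to a section of $\cN$ at $p$. The sections $\tilde\xi_0,\tilde\xi_1$ on punctured discs therefore define a \v Cech class in $H^1(\cA)$ whose image in $H^1(\cN)$ is zero.

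It remains to show that these classes span $H^1(\cA)$. By duality, let $\Psi$ be a small $\End E$-valued form, skew if $\K=\R$, that annihilates all of them. The weights at each point differ by less than one. So $\Psi$ has at most simple poles, and its residues $\Psi_p$ strictly raise the weights.

For $p=0,1$, the residue $\Psi_p$ kills $V_p$ and induces an endomorphism $\bar\Psi_p$ of $Q_p$. It belongs to the complexified Lie algebra of $G_p$, which is $\mathfrak{gl}(Q_p)$ or $\mathfrak{so}(Q_p)$. The residue pairing gives $\tr(\bar\Psi_0\xi_0)+\tr(\bar\Psi_1\xi_1)=0$ for all $\xi$, so $\bar\Psi_0=\bar\Psi_1=0$. Thus $\Psi_p$ has its image in $V_p$ for $p=0,1$. The same holds for $p=\infty$, since $\C^N/V_\infty$ carries the lowest weight. Finally, $\Psi_0+\Psi_1+\Psi_\infty=0$ and the sum of the $V_p$ is direct. All the residues vanish, and so does $\Psi$.
\end{pf}

\subsection{The violated inequality}

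\begin{lemma}\label{lem:violate}
Suppose that $E$ is not semistable. Its destabilizing subbundle $W$ is isotropic. If $H^1(\Hom(W,E/W))=0$, then an inequality in (iii), with $q=-\deg W$, is violated.
\end{lemma}
\begin{pf}
The map $W\to W^\dagger$ induced by $h$ is zero, because the two bundles are semistable and have positive and negative slope, respectively. So $W$ is isotropic. By Lemma \ref{lem:iso}, it has rank $r\le d_1$, and its weights at $p$ are angle entries. Let $I_p$ be the set of their positions. Angle entries are simple weights, so $O_p$ is the open cell of $\Omega_{I_p}$ for any complete refinement of the flag.

View $W$ as a map of degree $q$ to the Grassmannian. The space of such maps is smooth, with tangent space $H^0(\mathcal H)$, where $\mathcal H$ is the ordinary bundle $\Hom(W,E/W)$. Consider the exact sequence
\[
0\to\cN\to\mathcal H\to\bigoplus_{p\in P}\mathcal H_p/T_{W_p}O_p\to0 .
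\]
Since $H^0(\cN)=H^1(\cN)=0$, the space $H^0(\mathcal H)$ maps isomorphically onto the last term. Hence $W$ is an isolated transverse solution of the three Schubert conditions, and their expected dimension is zero. By the implicit function theorem, a solution exists for all nearby complete flags. Therefore $\langle I_0,I_1,I_\infty\rangle_q\ne0$. The inequality $\pdeg W>0$ is precisely the failure of \eqref{eq:main}.
\end{pf}

Now take $\K=\C$ and choose flags as in Lemma \ref{lem:general}. For any subbundle $W$, the map $\cA\to\cN$ is onto, so it is onto in $H^1$. Thus $H^1(\Hom(W,E/W))=0$. If (iii) holds, Lemma \ref{lem:violate} shows that $E$ is semistable, and Lemma \ref{lem:sym} gives (i). \hfill$\blacksquare$

\section{Proof of Theorem \ref{thm:main} for real signals}\label{app:real}

Complexification gives (iv)$\Rightarrow$(i). For the converse, put $x_i=d_i-N/2$ and assume that these numbers are not all zero. Replacing a subspace by its orthogonal complement does not affect the implication (i)$\Rightarrow$(iv). We may therefore assume one of the following:
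\begin{itemize}
\item[(A)] the numbers $|x_i|$ are not all equal;
\item[(B)] $d_1=d_2=d_3<N/2$.
\end{itemize}
Take a regular datum satisfying (iii), and real flags as in Lemma \ref{lem:general}. By Lemma \ref{lem:sym}, it suffices to show that $E$ is semistable.

Suppose that it is not. Its destabilizing subbundle $W_*$ is real, by uniqueness. Lemma \ref{lem:violate} shows that $W_*$ is isotropic and that $H^1(\Hom(W_*,E/W_*))\ne0$. By duality, there is a nonzero small $\End E$-valued form $\Phi$ that kills $W_*$ and has its image in $W_*$. These forms make up a space stable under conjugation, so we may take $\Phi$ real. By Lemma \ref{lem:general}, $\Phi$ annihilates $H^1(\cA)$. Its skew part is therefore zero.

Let $W\subset W_*$ be the subbundle generated by the image of $\Phi$. It is real and isotropic, so the bilinear form also vanishes on it. Using that form, we regard $\Phi$ as a small $\Sym^2W$-valued form, nondegenerate outside a finite set. Put $r=\rank W$, $\delta=\pdeg W$ and $E'=W^\perp/W$. We prove two incompatible estimates.

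\subsection{A lower bound}

Let $\cN$ be the deformation sheaf of $(W,\Phi)$. Wherever $\Phi$ is nondegenerate, the map $\cA\to\cN$ is onto. Indeed, skew endomorphisms induce all first-order isotropic deformations of $W$. Those that preserve $W$ induce all of $\End W$, and so move $\Phi$ in every direction of $\Sym^2W$. The cokernel is thus a torsion sheaf, and $H^1(\cA)\to H^1(\cN)$ is onto.

Lemma \ref{lem:general} now gives $H^1(\cN)=0$. Since $(0,\Phi)$ is a nonzero global section, $\chi(\cN)\ge1$. The sheaf $\cN$ has a filtration with three quotients: the small $\Sym^2W$-valued forms, the bounded sections of $\Hom(W,E')$, and the bounded sections of $\wedge^2W^*$. By Serre duality, the first has Euler characteristic $-\chi(\Sym^2W^*)$. Hence
\begin{equation}\label{eq:lower}
\chi(\Hom(W,E'))+\Delta(W)\ge1 .
\end{equation}

\subsection{An upper bound}

Let $\lambda_{p,i}$ be the weights of $W$ at $p$. For $\mu=(\mu_0,\mu_1,\mu_\infty)\in\R^3$, put
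\[
\omega(\mu)=2\delta-2r+\sum_{p,i}\bigl(\{\mu_p-\lambda_{p,i}\}+\{-\mu_p-\lambda_{p,i}\}\bigr).
\]
We claim that $\omega(\mu)\ge0$. Let $\phi_{ij}\,dt$ be the entries of $\Phi$ in an adapted frame of $W$ at $p$, and drop the index $p$. Smallness means that $\operatorname{ord}\phi_{ij}+\lambda_i+\lambda_j>-1$. The order is an integer and the fractional part is subadditive, so
\begin{align*}
\operatorname{ord}\phi_{ij}+\lambda_i+\lambda_j&\ge-\{-\lambda_i-\lambda_j\}\\
&\ge-\{\mu-\lambda_i\}-\{-\mu-\lambda_j\}.
\end{align*}
Expanding the determinant, we obtain
\[
\operatorname{ord}\det\Phi+2\sum_i\lambda_i\ge-\sum_i\bigl(\{\mu-\lambda_i\}+\{-\mu-\lambda_i\}\bigr).
\]
Now $\det\Phi$ is a nonzero meromorphic section of a line bundle of degree $2\deg W-2r$, with no poles outside $P$. Summing over $P$ proves the claim.

The bundle $E'$ has parabolic degree zero, and its weights at each point are symmetric modulo one. Arrange these weights, in any way, into triples $\mu$ with one weight from each point. Formula \eqref{eq:RR} gives
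\begin{equation}\label{eq:sum}
-\chi(\Hom(W,E'))=\tfrac12\sum_\mu\omega(\mu),
\end{equation}
and every term is nonnegative.

By Lemma \ref{lem:iso}, the weights $0$ and $1/2$, taken modulo one, have the same multiplicities in $E'$ as in $E$. At the point attached to $(X_i,X_j)$, these multiplicities are $|x_i+x_j|$ and $|x_i-x_j|$.

In case (A), some $|x_i|$ differs from both of the others. So both weights occur at two of the three points. We arrange that one triple $\mu$ has $0$ at these two points, and that another triple $\mu'$ has $1/2$ at both. At these points we use the identity $\{-\lambda\}+\{\frac12-\lambda\}=\{-2\lambda\}+\frac12$. At the third point we use subadditivity. Together with \eqref{eq:Delta}, this gives
\[
\tfrac12\bigl(\omega(\mu)+\omega(\mu')\bigr)\ge2\delta-r+\sum_{p,i}\{-2\lambda_{p,i}\}=\Delta(W).
\]

In case (B), we arrange that $(0,0,0)$ is one of the triples. A subbundle of a trivial bundle has $\deg W\le0$, so \eqref{eq:RR} and \eqref{eq:Delta2} give
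\[
\tfrac12\,\omega(0,0,0)=-\chi(W^*)\ge\Delta(W).
\]

In both cases, \eqref{eq:sum} yields $\chi(\Hom(W,E'))+\Delta(W)\le0$. This contradicts \eqref{eq:lower}. \hfill$\blacksquare$

\section{Proof of Theorem \ref{thm:linear}}\label{app:linear}

Here $(d_1,d_2,d_3)=(k,f,s)$ and $\varphi=(b,\theta,a)$. Let $\mathcal C$ be the closed cone of triples of nonnegative nonincreasing lists that satisfy the inequalities in (iii) with $q=0$.

\subsection{Only homogeneous inequalities are needed}

We show that every angle datum in $\mathcal C$ is attained. By density, we may assume that it is regular. Use the model bundle with $\K=\C$, and let $F_p^+\subset\C^N$ be the largest subspace of the flag at $p$ with positive weights.

The three spaces $F_p^+$ can be made linearly independent. Let $u_1,\dots,u_{d_1}$ be the positive basis vectors of $J$, and let $u_{d_1+1},\dots,u_{d_2}$ be the standard basis of $V_0$. Since $N-d_3\ge d_1+d_2$, there are distinct negative basis vectors $v_1,\dots,v_{d_2},w_1,\dots,w_{d_1}$ of $J$. Take as maximal isotropic subspaces of $Q_0$, $Q_1$ and $Q_\infty$ the spans of
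\[
(u_j-v_j)_{j\le d_1},\qquad(u_j+v_j)_{j\le d_2},\qquad(u_j+w_j)_{j\le d_1}.
\]
These are independent modulo $V_0\oplus V_1$, as required. Independence is an open condition, so we can also arrange that Lemma \ref{lem:general} applies.

A small $E$-valued form has at most simple poles, and its residues lie in the spaces $F_p^+$ and add up to zero. It must therefore vanish. Thus $H^1(E^*)=0$, and $H^1(W^*)=0$ for every subbundle $W$.

Suppose that $E$ is not semistable, and let $W$ be its destabilizing subbundle. As in Appendix \ref{app:complex}, $H^1(\Hom(W,E/W))=0$. Since $W^\dagger$ is a quotient of $E/W$, also $H^1(\Hom(W,W^\dagger))=0$. Comparison of slopes gives
\[
H^0(\Hom(W,W^\dagger))=H^0(W^*\otimes W^*)=0 .
\]
The bundles $W^\dagger$ and $W^*$ have the same degree and weights, so $\chi(W^*\otimes W^*)=0$. The two summands $\Sym^2W^*$ and $\wedge^2W^*$ have no sections. Their Euler characteristics are thus nonpositive and add up to zero, and hence $\Delta(W)=0$.

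By Lemma \ref{lem:iso} and \eqref{eq:Delta2}, $\deg W=\chi(W^*)\ge0$. Therefore $\deg W=0$, and Lemma \ref{lem:violate} gives a violated inequality with $q=0$. This is impossible in $\mathcal C$. So $E$ is semistable and the datum is attained. By Theorem \ref{thm:main}, it is also attained over $\R$.

\subsection{Identification of the cone}

Write $\K^N=K_1\oplus K_2\oplus K_3\oplus K_4$, with orthogonal summands of dimensions $k$, $f-k$, $s-f$ and $N-s$. Consider linear maps
\[
x:K_1\to K_3\oplus K_4,\qquad y:K_1\oplus K_2\to K_4 .
\]
Let $Y$ be the $K_4$-component of $x$, and let $Z$ be the restriction of $y$ to $K_1$. Denote by $\mathcal L_\K$ the set of all triples $(\sigma(x),\sigma(y),\sigma(Y+Z))$. We claim that $\mathcal L_\R=\mathcal L_\C=\mathcal C$.

For $\varepsilon>0$, let $X_2=K_1\oplus K_2$, let $X_1$ be the graph of $\varepsilon x$, and let $X_3^\perp$ be the graph of $\varepsilon y^*$. The tangents of the first two lists of angles are $\varepsilon\sigma(x)$ and $\varepsilon\sigma(y)$. For $u\in K_1$ and $v\in K_4$,
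\[
\langle v+\varepsilon y^*v,\ u+\varepsilon xu\rangle=\varepsilon\langle v,(Y+Z)u\rangle .
\]
The sines of the third list are the singular values of the projection of $X_1$ onto $X_3^\perp$. The angle datum is therefore
\begin{equation}\label{eq:flat}
\varepsilon\bigl(\sigma(x),\sigma(y),\sigma(Y+Z)\bigr)+O(\varepsilon^3),
\end{equation}
uniformly for bounded $x,y$. It lies in the closed cone $\mathcal C$. Dividing by $\varepsilon$ and letting $\varepsilon\to0$ gives $\mathcal L_\C\subset\mathcal C$.

Conversely, let $\varphi\in\mathcal C$. For small $\varepsilon$, the datum $\varepsilon\varphi$ is attained by a real triple whose angles are less than $\pi/2$. Such a triple has the form above, up to an isometry: take for $K_1$ the projection of $X_1$ on $X_2$, and for $K_4$ the projection of $X_3^\perp$ on $X_2^\perp$. The corresponding maps $x,y$ stay bounded as $\varepsilon\to0$. Passing to a convergent subsequence in \eqref{eq:flat} gives $\varphi\in\mathcal L_\R$. Since $\mathcal L_\R\subset\mathcal L_\C$, the claim follows.

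It remains to compare $\mathcal L_\K$ with \eqref{eq:linear}. We use the interlacing theorem and its converse \cite{Thompson}. Let $C$ be an $n\times n$ positive semidefinite matrix with eigenvalues $\mu_1\ge\dots\ge\mu_n$, and let $G$ range over the complex matrices with $l$ columns. Then the spectra of $C+GG^*$ are exactly the nonincreasing lists $\nu$ with $\nu_j\ge\mu_j\ge\nu_{j+l}$, where $\nu_j=0$ for $j>n$.

Apply this to $C=Y^*Y$ with $l=s-f$, and to $C=ZZ^*$ with $l=f-k$. It shows that $Y$ and $Z$ extend to maps $x$ and $y$ with $\sigma(x)=b$ and $\sigma(y)=\theta$ exactly when the inequalities in \eqref{eq:linear} hold. Finally, the columns of $Y$ and $Z$ span at most $2k\le N-s$ dimensions, so we may take both matrices to have $2k$ rows. \hfill$\blacksquare$

\end{document}
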